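\documentclass[twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm,hyperref}

\newcommand\up{\uparrow}
\newcommand\down{\downarrow}
\newcommand\ev[1]{\langle #1\rangle}
\newcommand\Q{{\bm{Q}}}
\newcommand\rr{{\bm{r}}}
\newcommand\x{{\bm{x}}}
\newcommand\y{{\bm{y}}}
\newcommand\z{{\bm{z}}}
\newcommand\eff{\mathrm{eff}}

\begin{document}

\title{Two-dimensional imbalanced Fermi gas in antiparallel magnetic fields\\ beyond the mean-field approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the weak-coupling ground state of attractive fermions in two dimensions whose two spin components feel opposite magnetic fields and have unequal chemical potentials.
The mean-field theory of Anzai and Nishida predicts Fulde-Ferrell phases, and we first show that the Fulde-Ferrell state minimizes its energy among all order parameters.
We then remove the approximation by solving the many-body problem exactly at leading order in the coupling $g$ and controlling the Landau-level mixing to any order, uniformly in the system size.
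Each Fulde-Ferrell phase is replaced by a first-order transition between quantum Hall insulators.
For unequal Landau levels, the long-range pair correlation vanishes faster than any power of $g$, except possibly within $O(g^2)$ of isolated triple points.
For equal Landau levels, a compressible paired state survives in a window of width $O(g^2)$ rather than $O(g)$, whose coefficient is obtained exactly.
\end{abstract}

\maketitle

\section{Introduction}
Synthetic gauge fields for ultracold atoms can be made spin dependent, so that two components of a gas feel magnetic fields of opposite signs~\cite{Beeler,Aidelsburger}.
A two-dimensional (2D) Fermi gas then has flat Landau levels, while a pair of opposite spins feels no net field.
Anzai and Nishida studied this system with a contact attraction, first for equal populations~\cite{AN17} and then for unequal ones~\cite{AN19}.
In the latter case, they compared the Fulde-Ferrell (FF) order parameter $e^{i\Q\cdot\x}\Delta$~\cite{FF} with the Larkin-Ovchinnikov (LO) order parameter $\cos(\Q\cdot\x)\Delta$~\cite{LO} in the mean-field approximation and found the former to be lower in energy at weak coupling.
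Their phase diagram consists of quantum Hall insulators (QHIs), unpolarized superfluids, and an FF phase wherever the two chemical potentials meet different Landau levels.
More recent mean-field studies have used the same model at equal populations~\cite{Xu} and have proposed finite-momentum pairing in flat bands with spin-dependent wave functions~\cite{Sun}.

More is known when the paired orbitals are time-reversal partners.
Lerner and Lozovik showed that electrons and holes in a strong magnetic field form an almost ideal exciton gas~\cite{Lerner}.
For flat bands on lattices, Tovmasyan {\it et al.}\ proved that the BCS state is an exact ground state of the projected attraction under a uniform pairing condition, and they obtained the compressibility of a ladder model from second-order interband processes~\cite{Tovmasyan}.
See Refs.~\cite{Herzog,Han24,Han25} for further solvable models.
For unequal Landau levels, the closest work concerns quantum Hall ferromagnets, to which our system is related by a particle-hole transformation of one component.
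There, Jungwirth and MacDonald found an easy-axis anisotropy at crossings of opposite-spin levels with different indices in a single layer~\cite{Jungwirth}.
This casts doubt on the FF phases, but it is a Hartree-Fock result for uniform pseudospins without Landau-level mixing.

In this paper, we decide the fate of the FF phases at weak coupling without any ansatz.
After defining the model in Sec.~\ref{sec:model}, we complete the mean-field minimization and then solve the leading-order problem exactly in Sec.~\ref{sec:weak}.
The Landau-level mixing is included in Sec.~\ref{sec:beyond}.
Our main result is Eq.~(\ref{eq:main}), which excludes FF, LO, and any other order of opposite-spin pairs to all orders in the coupling.
Its key ingredient is the stability estimate in Eq.~(\ref{eq:stability}).

\section{Hamiltonian and Landau levels}\label{sec:model}
With $\hbar=1$, the Hamiltonian of Ref.~\cite{AN19} is
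\begin{align}
H &= \sum_{\sigma=\up,\down}\int\!d\x\,\phi_\sigma^\dagger
\left[-\frac{(\bm\nabla+i\bm{A}_\sigma)^2}{2m}-\mu_\sigma\right]\phi_\sigma + V, \notag\\
V &= -g\int\!d\x\,\phi_\up^\dagger\phi_\down^\dagger\phi_\down\phi_\up,
\end{align}
where $g>0$ and $\bm{A}_\up=-\bm{A}_\down=-By\hat\x$.
The Landau levels lie at $\epsilon_l=(l+1/2)\omega_B$ with $\omega_B=B/m$, and each has $n_B=B/2\pi$ states per area.
The interaction energy scale is
\begin{align}
U \equiv gn_B = \frac{mg}{2\pi}\,\omega_B.
\end{align}
We write $\mu_\sigma=\epsilon_{l_\sigma}+\delta\mu_\sigma$ with $|\delta\mu_\sigma|\leq\omega_B/2$.
The level $l_\sigma$ is called active for spin $\sigma$, and all the others are called inactive.

The contact interaction is regularized by keeping the levels $l\leq l_{\max}$, where $l_{\max}>l_\up,l_\down$ is arbitrary but fixed.
We work on an $L\times L$ torus with $N_B=n_BL^2$ flux quanta and always take $L\to\infty$ before $g\to0$.
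The Landau-level projectors on the torus differ from those on the plane by terms exponentially small in $BL^2$, which do not affect this limit and are omitted.
The letter $C$ denotes positive constants independent of $L$, $g$, and $\delta\mu_\sigma$.

We decompose the field into its Landau-level components as $\phi_\sigma(\x)=\sqrt{n_B}\sum_lc_{\sigma l}(\x)$.
Because the orbitals of the two spins are complex conjugates, the nonvanishing anticommutators are
\begin{align}\label{eq:car}
\{c_{\up l}(\x),c_{\up l}^\dagger(\y)\}
&= \{c_{\down l}(\y),c_{\down l}^\dagger(\x)\} \notag\\
&= e^{i\theta(\x,\y)}G_l(|\x-\y|).
\end{align}
Here, $G_l(r)=e^{-s/2}L_l(s)$ with $s=Br^2/2$, $L_l$ is the Laguerre polynomial, and the phase $\theta(\x,\y)=-\theta(\y,\x)$ is independent of $l$.
In particular, each $c_{\sigma l}(\x)$ is a normalized fermion mode and has unit norm.
We also need the standard form factor
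\begin{align}\label{eq:w}
w_{ll'}(Q) &\equiv n_B\!\int\!d\rr\,e^{-i\Q\cdot\rr}G_l(r)G_{l'}(r) \notag\\
&= \frac{l'!}{l!}\,u^{l-l'}e^{-u}\bigl[L_{l'}^{l-l'}(u)\bigr]^2 \quad (l\geq l')
\end{align}
with $u=Q^2/2B$, which is $|f_Q|^2$ in Ref.~\cite{AN19}.
It is the probability that a momentum kick $\Q$ takes a particle from level $l$ to $l'$, and it obeys
\begin{align}\label{eq:sumrule}
\sum_{l'=0}^\infty w_{ll'} = \int_0^\infty\!du\,w_{ll'} = 1.
\end{align}

\section{Weak-coupling limit}\label{sec:weak}
\subsection{FF state versus arbitrary order parameters}
The mean-field theory of Ref.~\cite{AN19} keeps the active levels and decouples $V$ in the pairing channel.
Its quasiparticle Hamiltonian is
\begin{align}
\begin{pmatrix}
-\delta\mu-\delta h & -\tilde\Delta \\
-\tilde\Delta^\dagger & \delta\mu-\delta h
\end{pmatrix},
\end{align}
where $\delta\mu_{\up,\down}=\delta\mu\pm\delta h$ and $\tilde\Delta$ is the $N_B\times N_B$ matrix of $\Delta(\x)=\sum_\Q\Delta_\Q e^{i\Q\cdot\x}$ between the levels $l_\up$ and $l_\down$.
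In terms of the singular values $\lambda_j$ of $\tilde\Delta$, the energy for an arbitrary $\Delta(\x)$ is
\begin{align}
E_\mathrm{MF} &= \int\!d\x\,\frac{|\Delta(\x)|^2}{g} - \sum_j\xi(\lambda_j), \notag\\
\xi(\lambda) &\equiv \delta\mu + \max\bigl(\sqrt{\delta\mu^2+\lambda^2},\,|\delta h|\bigr).
\end{align}
With $\bar w\equiv\max_Qw_{l_\up l_\down}(Q)$, Eqs.~(\ref{eq:car}) and (\ref{eq:w}) give
\begin{align}\label{eq:HS}
\sum_j\lambda_j^2 = N_B\sum_\Q w_{l_\up l_\down}(Q)|\Delta_\Q|^2
\leq n_B\bar w\!\int\!d\x\,|\Delta|^2,
\end{align}
and therefore
\begin{align}\label{eq:MFbound}
\frac{E_\mathrm{MF}}{N_B} \geq \min_{\lambda\geq0}\left[\frac{\lambda^2}{U\bar w}-\xi(\lambda)\right].
\end{align}
The matrix of $e^{i\Q\cdot\x}$ is $\sqrt{w_{l_\up l_\down}(Q)}$ times a unitary guiding-center translation $\mathcal{T}_\Q$.
A single plane wave thus has equal singular values and saturates Eq.~(\ref{eq:MFbound}) when $Q$ maximizes $w_{l_\up l_\down}$.
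This $Q$ is nonzero for $l_\up\neq l_\down$, so that the FF state is a global minimum.

Inside the paired phase, any finite superposition of two or more plane waves has a strictly higher energy density.
Indeed, saturating Eq.~(\ref{eq:HS}) requires every wave vector to maximize $w_{l_\up l_\down}$, and saturating Eq.~(\ref{eq:MFbound}) further requires $N_B^{-1}\mathrm{tr}(\tilde\Delta^\dagger\tilde\Delta-\bar\lambda^2)^2\to0$ for the minimizer $\bar\lambda$.
Let $\Q$ and $\Q'$ be two wave vectors that are farthest apart.
No other pair has the difference $\Q-\Q'$, because the resulting parallelogram would have a longer diagonal.
Hence, $\tilde\Delta^\dagger\tilde\Delta$ contains $\mathcal{T}_{\Q-\Q'}$ with a nonzero coefficient.
Since distinct translations are orthogonal under the trace for large $L$, the second requirement fails.

\subsection{Exact zero-temperature phase diagram}
We now keep the active levels but make no decoupling.
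Let $c_\sigma\equiv c_{\sigma l_\sigma}$, $n_\sigma(\x)\equiv c_\sigma^\dagger(\x)c_\sigma(\x)$, and $N_\sigma\equiv n_B\int\!d\x\,n_\sigma(\x)$.
When the lower levels are filled and the upper ones are empty, $V$ projects onto $-Un_B\int\!d\x\,(l_\up+n_\up)(l_\down+n_\down)$.
We complete the square by using $n_\sigma^2=n_\sigma$, as is done for flat bands on lattices~\cite{Mielke,Tovmasyan}.
Up to a constant, the projected Hamiltonian is
\begin{align}\label{eq:H1}
H_1 &= UW - \tilde\mu_\up N_\up - \tilde\mu_\down N_\down, \\
W &\equiv \frac{n_B}{2}\int\!d\x\,M(\x)^2, \qquad M\equiv n_\up-n_\down,
\end{align}
where
\begin{align}
\tilde\mu_{\up,\down} \equiv \delta\mu_{\up,\down} + U\bigl(l_{\down,\up}+\tfrac12\bigr)
\equiv \tilde\mu\pm\tilde h.
\end{align}

At each point, the integrand of $H_1$ is a function of two commuting projectors and is bounded below by the smallest of its four values.
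Each value is attained at all points at once by leaving each active level empty or filled.
The exact ground-state energy is thus
\begin{align}\label{eq:E1}
\frac{E_1}{N_B} = \min\Bigl(0,\,-2\tilde\mu,\,\frac{U}{2}-\tilde\mu-|\tilde h|\Bigr).
\end{align}
The whole plane is covered by four QHIs with the filling factors
\begin{align}\label{eq:phases}
\begin{cases}
(l_\up,l_\down), & \tilde\mu<0,\ |\tilde h|<U/2+|\tilde\mu|, \\
(l_\up+1,l_\down+1), & \tilde\mu>0,\ |\tilde h|<U/2+|\tilde\mu|, \\
(l_\up+1,l_\down), & \tilde h>U/2+|\tilde\mu|, \\
(l_\up,l_\down+1), & \tilde h<-U/2-|\tilde\mu|.
\end{cases}
\end{align}
The first two meet on the segment $\tilde\mu=0$, $|\tilde h|<U/2$, which ends at two triple points.

The origin of the discrepancy with Ref.~\cite{AN19} is simple.
In the FF state with a fraction $\nu$ of each active level occupied, Wick's theorem gives $\ev{n_\up n_\down}=\nu^2+\bar w\nu(1-\nu)$.
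The pairing decoupling omits the Hartree term $\nu^2$, although it is of the same order as the term retained.
With both terms, we obtain
\begin{align}
\frac{\ev{H_1}_\mathrm{FF}}{N_B} = -2\tilde\mu\nu + U(1-\bar w)\nu(1-\nu).
\end{align}
The Cauchy-Schwarz inequality applied to Eq.~(\ref{eq:w}) gives $\bar w<1$ for $l_\up\neq l_\down$, for example, $\bar w=1/e$ for $(l_\up,l_\down)=(1,0)$.
The FF state then lies above a phase-separated mixture of two QHIs with the same densities.
For $l_\up=l_\down$, we have $\bar w=1$ at $Q=0$, and the two are degenerate at this order.

\section{Phase diagram beyond leading order}\label{sec:beyond}
\subsection{Landau-level mixing}
Equation~(\ref{eq:phases}) leaves open whether narrow paired phases emerge from its boundaries at higher orders.
To answer this, we write $H$, up to a constant, as
\begin{align}
H = H_0 + V - \sum_\sigma\delta\mu_\sigma N_\sigma^\mathrm{tot}.
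\end{align}
Here, $H_0\geq0$ assigns the energy $|l-l_\sigma|\omega_B$ to each particle above and each hole below the active level, which we call excitations.
We eliminate them with the local form of the Schrieffer-Wolff transformation~\cite{Datta,Bravyi}.

An operator is called local at $\x$ if it is a finite sum of terms of the following form.
An even monomial in $c_{\sigma l}$ and $c_{\sigma l}^\dagger$ at the points $\x,\x_1,\dots,\x_k$ is integrated over $\x_1,\dots,\x_k$ with a kernel bounded by $C\exp(-\sum_i|\x_i-\x|^2/C)$.
The integral of a local operator over $\x$ is called extensive, and its norm is at most $CN_B$.
Every term in the commutator of two even monomials contains an anticommutator (\ref{eq:car}) joining them.
Therefore, commutation with an extensive operator preserves both locality and extensivity.

For any integer $p\geq3$, we construct an anti-Hermitian $Y=\sum_{k=1}^{p-1}g^kY_k$ recursively.
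The coefficient of $g^k$ in $e^Y(H_0+V)e^{-Y}$ is $[Y_k,H_0]$ plus an extensive operator fixed by the lower orders.
Each monomial of the latter changes $H_0$ by a multiple of $\omega_B$.
When the change is nonzero, we cancel the monomial by including it in $Y_k$ divided by that change.
This yields
\begin{align}
e^Y(H_0+V)e^{-Y} = H_0 + V_d + O(g^pN_B),
\end{align}
where $V_d$ is extensive, is of order $g$, and commutes with $H_0$.
The error is bounded in norm, because the Taylor remainder consists of nested commutators conjugated by unitaries.
Both $Y$ and $V_d$ conserve $N_\sigma^\mathrm{tot}$, commute with magnetic translations, and are independent of $\delta\mu_\sigma$.
From now on, constants may depend on $p$.

We next normal order $V_d$ with respect to the excitations.
A monomial that involves excitations and commutes with $H_0$ has both a creator on the far left and an annihilator on the far right.
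By the Cauchy-Schwarz inequality, the sum of such terms lies between $\pm CgH_0$.
The contribution of the excitations to the chemical-potential term lies between $\pm H_0/2$.
What remains acts on the active levels only:
\begin{align}\label{eq:Heff}
H_\eff &= H_1 + H_2 + \dots + H_{p-1}, \notag\\
H_2 &= -\int_0^\infty\!d\tau\,PV\bigl(e^{-\tau H_0}-P\bigr)VP,
\end{align}
where $P$ projects onto $H_0=0$ and $H_k$ for $k\geq2$ is $g^k$ times an extensive operator.

For small $g$, we thus have $e^YHe^{-Y}\geq H_\eff+H_0/4-Cg^pN_B$, while trial states without excitations provide the matching upper bound.
The ground-state energies $E$ of $H$ and $E_\eff$ of $H_\eff$ therefore satisfy
\begin{align}\label{eq:reduction}
|E-E_\eff| &\leq Cg^pN_B, \notag\\
\ev{H_\eff-E_\eff}' + \ev{H_0}' &\leq Cg^pN_B.
\end{align}
The prime denotes the expectation value in $e^Y|\Psi\rangle$, where $|\Psi\rangle$ is any ground state of $H$.

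\subsection{Unequal Landau levels}
We take $l_\up>l_\down$ without loss of generality and first show that $W$ controls all spatial variations of the densities.
The spin flips $S_+(\x)=c_\up^\dagger(\x)c_\down(\x)$ and $S_-=S_+^\dagger$ have unit norm and obey $S_+S_-+S_-S_+=M^2$ at each point.
From Eq.~(\ref{eq:car}), their commutator at $r=|\x-\y|$ is
\begin{align}\label{eq:commutator}
[S_+(\x),S_-(\y)] = e^{i\theta(\y,\x)}\bigl[&G_{l_\down}(r)\,c_\up^\dagger(\x)c_\up(\y) \notag\\
&- G_{l_\up}(r)\,c_\down^\dagger(\y)c_\down(\x)\bigr].
\end{align}
Because $L_l$ has exactly $l$ distinct positive zeros, there is a distance $r_0$ with $G_{l_\up}(r_0)=0$ and $\gamma\equiv|G_{l_\down}(r_0)|>0$.
At $r=r_0$, the second term drops out, and any vector $\psi$ satisfies
\begin{align}
\gamma\|c_\up^\dagger(\x)c_\up(\y)\psi\| \leq \|S_-(\y)\psi\| + \|S_+(\x)\psi\|.
\end{align}
The modes $c_\up(\x)$ and $c_\up(\y)$ are orthogonal at this distance, so that the square of the left-hand side is $\gamma^2\ev{n_\up(\y)[1-n_\up(\x)]}$.
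By squaring and adding the inequality with $\x\leftrightarrow\y$, we obtain
\begin{align}
\gamma^2[n_\up(\x)-n_\up(\y)]^2 \leq 2M(\x)^2 + 2M(\y)^2.
\end{align}
Any displacement $\rr$ in the plane is a sum of at most $2+r/r_0$ steps of length $r_0$.
The triangle inequality, together with $n_\down=n_\up-M$, then leads to
\begin{align}\label{eq:gradient}
\int\!d\x\,[n_\sigma(\x+\rr)-n_{\sigma'}(\x)]^2 \leq C(1+Br^2)\,W
\end{align}
for all $\rr$, $\sigma$, and $\sigma'$.

We next consider any Hermitian extensive operator $X$ on the active levels that conserves $N_\sigma$ and commutes with magnetic translations.
We use $\simeq$ for equality up to monomials of lower degree, so that fermion operators anticommute freely under $\simeq$.
Each monomial of $X$ with degree four or more can be brought to the form $b_1Zb_2$.
Here, $Z$ is an even monomial and $b_i=c_i^\dagger c_{i'}$, where $i$ and $i'$ label two points with the same spin.
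With $\kappa_i=\{c_i^\dagger,c_{i'}\}$, we define $D\equiv n_1-n_2$ and
\begin{align}\label{eq:T}
T_i \equiv b_i-\kappa_in_i
&= c_i^\dagger c_{i'}(n_{i'}-n_i) \notag\\
&= (n_{i'}-n_i)\,c_{i'}c_i^\dagger.
\end{align}
Since $n_i^2\simeq n_iT_i\simeq0$, substituting $b_i=T_i+\kappa_in_i$ gives
\begin{align}
b_1Zb_2 &\simeq T_1ZT_2 + \kappa_1DZT_2 \notag\\
&\quad - \kappa_2T_1ZD - \tfrac12\kappa_1\kappa_2DZD.
\end{align}
By Eq.~(\ref{eq:T}), every term on the right-hand side has a difference of two densities at both ends, with a factor of norm at most one in between.
The Cauchy-Schwarz inequality and Eq.~(\ref{eq:gradient}) bound its expectation value, integrated with the Gaussian kernel, by $C\ev{W}$.

The terms of lower degree are again extensive and conserve $N_\sigma$, so that the reduction can be repeated until only a constant and a quadratic operator are left.
Finally, we take the Hermitian part and average over the magnetic translations of the torus, which leaves $X$ and $W$ unchanged.
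Because these translations act irreducibly on each Landau level, the quadratic operator becomes a combination of $N_\up$ and $N_\down$.
We thus arrive at
\begin{align}\label{eq:stability}
-CW \leq X - a_0N_B - a_\up N_\up - a_\down N_\down \leq CW
\end{align}
with real coefficients $|a_0|,|a_\sigma|\leq C$.
In words, any such interaction is bounded by $W$ once the chemical potentials are shifted.

We apply this estimate to $X=(H_\eff-H_1)/g^2$ and distinguish two regions,
\begin{align}\label{eq:regions}
\text{(a)}\quad & |\tilde h| \leq U/2-C_0g^2, \notag\\
\text{(b)}\quad & |\tilde\mu|+|\tilde h| \geq U/2+C_0g^2.
\end{align}
Together they cover everything except neighborhoods of size $O(g^2)$ of the two triple points.
The constant $C_0$ is chosen large enough to dominate the contributions of $H_2$ below.
It is independent of $p$, because the higher orders contribute $O(g^3)$.

In region (a), let $\mu'\pm h'\equiv\tilde\mu_{\up,\down}-g^2a_{\up,\down}$.
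Equation~(\ref{eq:stability}) and $\pm(N_\up-N_\down)\leq2W$ give
\begin{align}\label{eq:a}
H_\eff &\geq N_B\bigl[g^2a_0+\min(0,-2\mu')\bigr] \notag\\
&\quad + (U-2|h'|-Cg^2)\,W,
\end{align}
where the coefficient of $W$ is at least $g^2$.
The first term is attained when both active levels are empty or both are filled, so that it equals $E_\eff$.
The energy $E$ is concave in $\mu_\sigma$, and its slopes are minus the particle numbers.
Taking difference quotients of Eq.~(\ref{eq:reduction}) with the step $g^{p/2}$ for $p>4$, we find the filling factors
\begin{align}\label{eq:jump}
\nu_\sigma = O(g^{p/2}) +
\begin{cases}
l_\sigma, & \mu'\leq-g^{p/2}, \\
l_\sigma+1, & \mu'\geq g^{p/2}.
\end{cases}
\end{align}
The transition is therefore of the first order to all orders in $g$.
Equations~(\ref{eq:reduction}) and (\ref{eq:a}) also give $\ev{W}'\leq C\eta^2N_B$ with $\eta\equiv g^{(p-2)/2}$.

In region (b), one spin has $|\tilde\mu_\sigma|\geq U/2+C_0g^2$.
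Suppose that $\tilde\mu_\down\leq-U/2-C_0g^2$.
The part of $H_1$ that involves this spin is
\begin{align}
n_B\!\int\!d\x\,\bigl(U/2-\tilde\mu_\down-Un_\up\bigr)n_\down \geq C_0g^2N_\down.
\end{align}
After normal ordering, the corresponding part of $H_\eff-H_1$ lies between $\pm Cg^2N_\down$.
Both vanish for $N_\down=0$, and the rest acts only on the other spin.
Hence, $H_\eff-E_\eff\geq g^2N_\down$ and $\ev{N_\down}'\leq C\eta^2N_B$.
The other cases follow by exchanging the spins or particles and holes.
We count these rare particles or holes among the excitations in region (b).

We are now ready to bound the long-range correlation of $\Pi(\x)=\phi_\down(\x)\phi_\up(\x)$ in the ground state of $H$,
\begin{align}
\Gamma \equiv \limsup_{r\to\infty}\,\limsup_{L\to\infty}
\int\!\frac{d\x}{L^2}\,\bigl|\ev{\Pi^\dagger(\x+\rr)\Pi(\x)}\bigr|.
\end{align}
This quantity detects a condensate at any momentum.
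In the mean-field FF phase, it equals $|\Delta/g|^2=n_B^2\bar w\nu(1-\nu)$ and stays finite as $g\to0$.

Up to $O(g^p)$ in norm, $e^Y\Pi e^{-Y}$ is a local operator $\Pi'$ that removes one fermion of each spin.
The distant factor $A\equiv\Pi'^\dagger(\x+\rr)$ is bounded, and its commutators with operators near $\x$ vanish as $r\to\infty$.
We normal order $\Pi'(\x)$ with respect to the excitations, whose density is $O(\eta^2)$.
A term that involves them has an annihilator that can be moved onto the ket or a creator that can be moved onto the bra, so that it contributes $O(\eta)$ to $\Gamma$.
In region (b), all terms are of this kind.

In region (a), there remains a part $\Pi_a(\x)$ made of active fields.
We introduce $n\equiv n_\up(\x+\bm{R})$ with $R\geq B^{-1/2}$ and write
\begin{align}
A\Pi_a = A\Pi_a(1-n) + nA\Pi_a + [A\Pi_a,n].
\end{align}
Every monomial of $\Pi_a$ has two more annihilators than creators, and reordering preserves this property.
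We order the annihilators to the right in the first term and to the left, past $A$, in the second term, and we use
\begin{align}
c_\sigma(\z)(1-n) &= c_\sigma(\z)[n_\sigma(\z)-n], \notag\\
n\,c_\sigma(\z) &= [n-n_\sigma(\z)]\,c_\sigma(\z).
\end{align}
By Eq.~(\ref{eq:gradient}), each of these two terms contributes at most $CR\eta$.
For $r\to\infty$, the commutator decays as a Gaussian in $R$ and is thus at most $C/R$.
Choosing $R\propto\eta^{-1/2}$ gives $\Gamma\leq Cg^{(p-2)/4}$.
Because $p$ is arbitrary, we conclude that
\begin{align}\label{eq:main}
\Gamma = O(g^k) \quad\text{for every } k
\end{align}
uniformly in regions (a) and (b) whenever $l_\up\neq l_\down$.
The derivation holds for any local operator that removes one fermion of each spin, so that pairs with other internal wave functions are excluded as well.

\subsection{Equal Landau levels}
For $l_\up=l_\down=l$, there is no distance $r_0$, and $H_2$ decides between pairing and phase separation.
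We set $\mu_{\up,\down}=\mu\pm h$, so that $\tilde h=h$, and let $g\to0$ with $\tilde\mu/g^2$ and $|h|/U<1/2$ fixed.
Equations~(\ref{eq:H1}) and (\ref{eq:reduction}) then give $\ev{W}'\leq CgN_B$.
The translation-averaged correlation functions are bounded and equicontinuous, so that they converge along subsequences as $L\to\infty$ and then $g\to0$.
Any limiting state has no excitations and has $\ev{M(\x)^2}=0$.

Such a state is annihilated by $S_\pm(\x)$ and hence by their commutator (\ref{eq:commutator}).
Because the zeros of $G_l$ are isolated, it is annihilated by $c_\up^\dagger(\x)c_\up(\y)-c_\down^\dagger(\y)c_\down(\x)$ for all $\x$ and $\y$.
Let $\alpha_i$ annihilate the up spin in an orthonormal basis of the level, and let $\beta_i$ annihilate the down spin in the conjugate basis.
The state is then annihilated by every $\alpha_i^\dagger\alpha_j-\beta_j^\dagger\beta_i$.
For $i=j$, this means that each orbital is empty or doubly occupied and is thus a two-level system.
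For $i\neq j$, it means that any two of these systems are in their symmetric subspace.

The quantum de Finetti theorem~\cite{Hudson} states that a state of infinitely many two-level systems, all of whose finite marginals are supported on the symmetric subspace, is a mixture of products of identical pure states.
Every limiting state is therefore a mixture of the BCS states
\begin{align}\label{eq:BCS}
\prod_i\bigl(\sqrt{1-\nu}+e^{i\varphi}\sqrt\nu\,\alpha_i^\dagger\beta_i^\dagger\bigr)|0\rangle.
\end{align}
Let $e_2(\nu)$ be the value of $H_2/N_B$ in this state.
The kernels of $H_2$ are integrable, so that $\ev{H_2}'/(g^2N_B)$ converges to the corresponding mixture of $e_2(\nu)/g^2$.
Dropping $UW-h(N_\up-N_\down)\geq0$ gives a lower bound on the energy, and the trial state (\ref{eq:BCS}), which has $W=0$, gives the same upper bound:
\begin{align}\label{eq:variational}
\frac{E}{N_B} = \min_{0\leq\nu\leq1}\bigl[-2\tilde\mu\nu+e_2(\nu)\bigr] + o(g^2).
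\end{align}

We evaluate $e_2(\nu)$ from Eq.~(\ref{eq:Heff}) by Wick's theorem, where subtracting $P$ removes the $\tau$-independent terms.
When two lines connect the vertices, the uniform Hartree potential does not mix Landau levels.
The pair field of magnitude $U\sqrt{\nu(1-\nu)}$ creates two excitations in level $j\neq l$ at the cost $2d_j\omega_B$, with $d_j\equiv|j-l|$.
When four lines connect the vertices, we need the propagator of $(\phi_\up,\phi_\down^\dagger)$, which for $\varphi=0$ is
\begin{align}
n_Be^{i\theta}
\begin{pmatrix}
G_>+(1-\nu)G_l & -\sqrt{\nu(1-\nu)}\,G_l \\
-\sqrt{\nu(1-\nu)}\,G_l & G_<+\nu G_l
\end{pmatrix}.
\end{align}
Here, $G_\gtrless\equiv\sum_{j\gtrless l}t^{d_j}G_j$ and $t\equiv e^{-\omega_B\tau}$.
The two forward lines give the determinant of this matrix, and the two backward lines give its complex conjugate.
The sum of the two contributions is
\begin{align}\label{eq:e2}
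e_2(\nu) = -\frac{U^2}{\omega_B}\biggl\{&\sum_{j\neq l}\frac{\nu(1-\nu)}{2d_j}
+ \int_0^1\!\frac{dt}{t}\!\int_0^\infty\!ds\,\bigl[G_>G_< \notag\\
&+ \nu G_lG_> + (1-\nu)G_lG_<\bigr]^2\biggr\}.
\end{align}
This is quadratic in $\nu$, and the coefficient of $\nu^2$ is $J_l\equiv K_lU^2/\omega_B$ with
\begin{align}\label{eq:K}
K_l &= \sum_{j\neq l}\frac1{2d_j}
- \sum_{j,j'\neq l}\mathrm{sgn}[(j-l)(j'-l)]\frac{I_{jj'}}{d_j+d_{j'}}, \\
I_{jj'} &\equiv \int_0^\infty\!ds\,G_l^2G_jG_{j'} = \int_0^\infty\!du\,w_{lj}w_{lj'}.
\end{align}
The last equality is Parseval's identity.
With Eq.~(\ref{eq:sumrule}), it shows that $I_{jj'}>0$ and $\sum_{j'\leq l_{\max}}I_{jj'}\leq1$.
By using $4/(d_j+d_{j'})\leq1/d_j+1/d_{j'}$, we obtain
\begin{align}
K_l \geq \sum_{j\neq l}\frac{I_{jl}}{2d_j} > 0
\end{align}
for every Landau level and every cutoff.

The minimizer in Eq.~(\ref{eq:variational}) is therefore unique, which rules out phase separation in this limit.
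It is given by
\begin{align}\label{eq:eos}
\nu = \frac12+\frac{\mu-\mu_*}{J_l} \quad\text{for}\quad |\mu-\mu_*|<\frac{J_l}{2}
\end{align}
and by $\nu=0$ or $1$ outside, where $\mu_*=\epsilon_l-U(l+1/2)+[e_2(1)-e_2(0)]/2$.
Because $e^Y$ changes local operators only by $O(g)$, the translation-averaged, number-conserving correlation functions of the ground state converge to those of Eq.~(\ref{eq:BCS}).
In particular, the limiting pair correlation approaches $n_B^2\nu(1-\nu)$ at large distances.

For $l=0$, we have $I_{jj'}=\binom{k}{j}2^{-k-1}$ with $k=j+j'$, whose sum over $j,j'\geq1$ at fixed $k$ is $1/2-2^{-k}$.
We may enlarge the range $j,j'\leq l_{\max}$ in Eq.~(\ref{eq:K}) to $k\leq2l_{\max}$.
The error is $O(l_{\max}^{-1/2})$ by Chebyshev's inequality, since $j-j'$ has the variance $k$ under the binomial weight.
For a large cutoff, we thus find
\begin{align}\label{eq:K0}
K_0 \to \lim_{n\to\infty}\Biggl[\sum_{j=1}^n\frac1{2j}
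- \sum_{k=1}^{2n}\frac{1/2-2^{-k}}{k}\Biggr] = \frac{\ln2}{2}.
\end{align}
The paired window then has the width $(\ln2/2)(mg/2\pi)^2\omega_B$ in $\mu$, instead of the mean-field value $(mg/2\pi)\omega_B$~\cite{AN19}.
At its center, it persists up to $|h|=U/2$, which is twice the mean-field value.

\subsection{Boundaries where one filling factor changes}
The same calculation applies to the remaining boundaries in Eq.~(\ref{eq:phases}), at distances of order $U$ or more from the triple points.
Suppose that the up spin stays at the integer filling factor $k$, while the down spin fills its level $l=l_\down$.
As a trial state, we occupy each orbital of that level independently with probability $\nu$.
There is no pair field, and the squared bracket in Eq.~(\ref{eq:e2}) is replaced by
\begin{align}
[G_>+(1-\nu)G_l][G_<+\nu G_l]\sum_{j<k\leq j'}t^{j'-j}G_jG_{j'}.
\end{align}
The trial energy per flux quantum lies below the line joining the two insulators by $J'\nu(1-\nu)$, where
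\begin{align}
J' = \frac{U^2}{\omega_B}\sum_{j<k\leq j'}\frac{I_{jj'}}{j'-j}
\end{align}
is positive for $k\geq1$.
On the other hand, the normal-ordering bound used in region (b) shows that a state whose filling tends to an integer has the energy of that insulator up to $o(g^2)N_B$.
Hence, when $\mu_\down$ is within $J'$ of the crossing of the two insulating energies, the limiting filling factor is not an integer.
The direct transition found there in Ref.~\cite{AN19} is thus split whenever the other component is present.

\section{Conclusion and outlook}
We determined the weak-coupling phase diagram of an imbalanced 2D Fermi gas in antiparallel magnetic fields without the mean-field approximation.
Although the FF state is the global minimum of the mean-field energy of Ref.~\cite{AN19}, the many-body ground state behaves differently:
\begin{enumerate}\renewcommand\labelenumi{(\roman{enumi})}
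\setlength\itemsep{0pt}
\item At leading order, QHIs cover the entire phase diagram, with the exact boundaries in Eq.~(\ref{eq:phases}).
\item For $l_\up\neq l_\down$, the FF phase is replaced by a first-order transition. Opposite-spin pair order is absent to all orders in $g$ outside neighborhoods of size $O(g^2)$ of the triple points.
\item For $l_\up=l_\down$, the Landau-level mixing opens a paired window of width $K_lU^2/\omega_B$, where $K_l>0$ and $K_0\to(\ln2)/2$.
\item A boundary where only one filling factor changes contains intermediate fillings over a width of order $g^2$, provided that the other component is present.
\end{enumerate}

In a trap, the local-density approximation varies $\mu$ at fixed $h$.
The shells predicted to host FF states should therefore appear at weak coupling as steps, where both densities jump by $n_B$ at the same radius.

These results are asymptotic in $g$ at a fixed Landau-level cutoff.
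They do not exclude effects smaller than every power of $g$, nor the FF phases at intermediate coupling, which Ref.~\cite{AN19} obtained after removing the cutoff at a fixed binding energy.
In (iii), the pair correlation is established with $g\to0$ taken before the separation is sent to infinity, which is weaker than long-range order at fixed $g$.
It also remains to identify the states near the triple points and those in (iv), for which fractional quantum Hall liquids are natural candidates.

\end{document}
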